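\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\ord}{\operatorname{ord}}
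\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{K3 Surfaces and Divisors of Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical points of the modular parametrization of an elliptic curve $E/\Q$ are zeros of its newform. Computations of these divisors have turned up CM zeros which no symmetry accounts for. We show that K3 surfaces produce zeros of this kind. If $E$ is a fibre of an elliptic K3 surface of Picard rank $20$ over $\Q$ and discriminant $d$, then, under an explicit condition at one prime, its newform vanishes at all Heegner points of discriminant $d$. In particular, this holds with $d=-7$ or $-8$ for every elliptic curve with a rational point of order $7$ or $8$, respectively. We obtain infinitely many newforms with multiple CM zeros that are not due to symmetry, and we prove that central Rankin--Selberg values vanish throughout such families.
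\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $E/\Q$ be an elliptic curve of conductor $N$, and let
\[
g_E(\tau)=\sum_{n=1}^{\infty}a_E(n)q^n\in S_2(\Gamma_0(N))\qquad (q:=e^{2\pi i\tau})
\]
be its newform. The divisor of $g_E(\tau)d\tau$ is the ramification divisor of the modular parametrization $X_0(N)\to E$. Its study goes back to Mazur and Swinnerton-Dyer \cite{MSD}, who related it to the order of vanishing of $L(E,s)$ at $s=1$.

The divisor of a modular form can be read off from its Fourier expansion. Extending work of Bruinier, Kohnen, and Ono \cite{BKO} in level one, Bringmann, Kane, L\"obrich, Ono, and Rolen \cite{BKLOR} attached a polar harmonic Maass form $H_{N,z}^*$ to each $z\in X_0(N)$. For a form $f$ of weight $k$ they proved that
\begin{equation}\label{div}
\frac{k}{4\pi\im(\tau)}-\frac{1}{2\pi i}\frac{f'(\tau)}{f(\tau)}\equiv\sum_{z\in X_0(N)}e_{N,z}\ord_z(f)H^*_{N,z}(\tau)\pmod{S_2(\Gamma_0(N))},
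\end{equation}
where the $e_{N,z}$ are the usual weights for elliptic points. This locates the zeros of any given form numerically, but it does not predict them.

The familiar way to predict a zero in $\H$ is by symmetry. We call $z\in\H$ a {\it symmetric zero} of $g_E$ if some $\gamma\in\GL_2^+(\Q)$ fixes $z$ and multiplies $g_E(\tau)d\tau$ by a constant other than $\gamma'(z)$. Fixed points of Atkin--Lehner involutions with eigenvalue $+1$ are examples. There are other CM zeros as well. Recall that a {\it Heegner point} of level $N$ and discriminant $d$ is a root $z\in\H$ of
\begin{equation}\label{heegner}
Naz^2+bz+c=0\qquad (a,b,c\in\Z,\ b^2-4Nac=d).
\end{equation}
Such points exist precisely when $d$ is a square modulo $4N$. Following numerical work of Delaunay \cite{Delaunay}, Chen \cite{Chen} found by computation that the newforms of the curves 389a, 563a, and 571b vanish at Heegner points of discriminants $-19$, $-43$, and $-67$, respectively. These points are not fixed by the Fricke involution.

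Here we give a geometric source of such zeros. The simplest cases can be stated in terms of torsion points and the weight $3$ newforms
\[
f_{-7}(\tau):=\eta(\tau)^3\eta(7\tau)^3,\qquad f_{-8}(\tau):=\eta(\tau)^2\eta(2\tau)\eta(4\tau)\eta(8\tau)^2.
\]
For $f$ of weight $3$, we write $L(E\otimes f,s)$ for the Rankin--Selberg $L$-function of $g_E$ and $f$. Its central point is $s=2$.

\begin{theorem}\label{torsion}
If $E/\Q$ is an elliptic curve of conductor $N$, then the following are true:
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
\item If $E(\Q)$ has a point of order $8$, then $g_E$ vanishes at every Heegner point of level $N$ and discriminant $-8$. Moreover, $L(E\otimes f_{-8},2)=0$.
\item If $E(\Q)$ has a point of order $7$, then $g_E$ vanishes at every Heegner point of level $N$ and discriminant $-7$. Moreover, $L(E\otimes f_{-7},2)=0$ for all such $E$ with at most one exception.
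\end{enumerate}
\end{theorem}

The reason is that the universal curves over $X_1(7)$ and $X_1(8)$ are K3 surfaces whose N\'eron--Severi lattices have rank $20$ and discriminants $-7$ and $-8$. To state the general result, let
\[
d\in\{-7,-8,-11,-12,-16,-19,-27,-28,-43,-67,-163\},
\]
and let $\OO\subset K:=\Q(\sqrt d)$ be the order of discriminant $d$. It has class number one and $\OO^\times=\{\pm1\}$. (We omit $-3$ and $-4$, since every weight $2$ form vanishes at elliptic points.) Let $f_d$ be the weight $3$ newform with CM by $K$ whose coefficient at a split prime $\ell=\alpha\overline\alpha\nmid d$, with $\alpha\in\OO$, is $\alpha^2+\overline\alpha^2$.

Let $S/\Q$ be a K3 surface of geometric Picard number $20$. Livn\'e \cite{Livne} proved that the transcendental part of $H^2(S)$ is attached to a weight $3$ newform. We say that $S$ has {\it type $d$} if this newform is $f_d$. This is automatic if the N\'eron--Severi group has discriminant $d$ and is generated by divisors over $\Q$, and there is such a surface for each $d$ (see Sections 7, 8, and 10 of Sch\"utt \cite{Schuett}, which also describes the earlier work of Elkies).

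Suppose that $S$ has an elliptic fibration
\begin{equation}\label{weier}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6\qquad (a_i\in\Q[t],\ \deg(a_i)\le 2i),
\end{equation}
with the usual invariants $c_4(t)$, $c_6(t)$, and $\Delta(t)$. Let $E$ be a smooth fibre, lying over $t_1\in\Q$. A prime $p\nmid d$ which splits in $K$ is {\it admissible} for $E$ if the $a_i$ lie in $\Z_p[t]$ and there is a $t_0\in\Z_p$ with
\begin{equation}\label{adm}
\Delta(t_0)=0,\qquad c_4(t_0)\in\Z_p^\times,\qquad t_1-t_0\in 2p\Z_p.
\end{equation}
Any coordinate $t$ on the base and any equation \eqref{weier} may be used. In words, $E$ is $p$-adically close to a nodal fibre.

\begin{theorem}\label{main}
Let $E/\Q$, of conductor $N$, be a fibre of an elliptic K3 surface of type $d$. If there is an admissible prime for $E$, then the following are true:
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
\item The newform $g_E$ vanishes at every Heegner point of level $N$ and discriminant $d$.
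\item We have $L(E\otimes f_d,2)=0$.
\end{enumerate}
\end{theorem}

\smallskip
\noindent
{\it Four Remarks.}

\noindent
(1) Part (2) does not require Heegner points of level $N$ to exist. Both parts follow from Theorem~\ref{shimura}, which gives the same zeros on Shimura curves.

\smallskip
\noindent
(2) The graph of $E\hookrightarrow S$ is a cycle of codimension $2$ on $S\times E$. For modular $S$ this is the construction of Bertolini, Darmon, and Prasanna \cite{BDP}, made at a fibre without CM. The Beilinson--Bloch conjecture predicts part (2) when the transcendental part of this cycle has infinite order. Buhler, Schoen, and Top \cite{BST} studied a similar prediction for triple products of elliptic curves.

\smallskip
\noindent
(3) The proof follows the plan of Coates and Wiles \cite{CW}, with Heegner points in place of elliptic units. That nonvanishing of such $L$-values constrains Selmer groups is known from work of Castella and Hsieh \cite{CH} and of Kings, Loeffler, and Zerbes \cite{KLZ}, under hypotheses on the level, the prime, and the Galois image. We give a direct argument at a prime of multiplicative reduction, which may be $2$ or $3$. The main new step is Proposition~\ref{kappa}, which shows at such a prime that the class of the cycle is nonzero for the individual curve $E$. It is in the spirit of Mazur's formal immersion argument \cite{Mazur}, and of the use of $2$-forms to evaluate Brauer classes by Bright and Newton \cite{BN}.

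\smallskip
\noindent
(4) We prove no converse. In particular, we have not determined whether Chen's three curves lie on the K3 surfaces of discriminants $-19$, $-43$, and $-67$.

\medskip

For many fibrations, the local condition costs only finitely many fibres.

\begin{corollary}\label{finite}
Suppose that an elliptic K3 surface of type $d$ has at least three singular fibres of multiplicative type over $\overline\Q$. Then the conclusion of Theorem~\ref{main} {\rm(1)} holds for all but finitely many of its rational fibres.
\end{corollary}

Finally, we show that these zeros occur infinitely often in situations where neither a symmetry nor a root number can explain them. We know of no earlier infinite family with this property.

\begin{theorem}\label{infinite}
There are infinitely many elliptic curves $E/\Q$, with distinct $j$-invariants, for which the following are true:
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
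\item Heegner points of level $N$ and discriminant $-8$ exist, and $g_E$ vanishes to order at least $2$ at each of them. Thus $X_0(N)\to E$ has ramification index at least $3$ there.
\item None of these zeros is symmetric.
\item The function $L(E\otimes f_{-8},s)$ has root number $+1$ and vanishes to order at least $2$ at $s=2$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex102}
The curve $E\colon y^2+xy=x^3-34x+68$ has conductor $102$ and a rational point of order $8$. Its newform is
\[
g_E(\tau)=q+q^2+q^3+q^4-2q^5+q^6+q^8+q^9-2q^{10}-4q^{11}+\cdots.
\]
Since $102z^2-20z+1$ has discriminant $-8$, Theorem~\ref{torsion} gives
\[
g_E\left(\frac{10+\sqrt{-2}}{102}\right)=0.
\]
\end{example}

\begin{example}
The fibre of \eqref{seven} over $t=11/4$ has a rational point of order $7$ and conductor $N=2\cdot7\cdot11\cdot1597$. As $-7$ is a square modulo $4N$, its modular parametrization has critical points at which $j=-3375$.
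\end{example}

The proof of Theorem~\ref{main} pairs two Galois cohomology classes. Section~\ref{fibre} builds the first from the K3 surface. Section~\ref{heeg} builds the second from Heegner points and applies global reciprocity. The remaining results are deduced in Section~\ref{apps}.

\section{The class attached to a fibre}\label{fibre}

In this section $S$ is an elliptic K3 surface of type $d$, the prime $p\nmid d$ splits in $K$ as $\p\pb$, and $E$ is the smooth fibre over $t_1\in\Q$. We assume that $a_i\in\Z_p[t]$ and that $t_0\in\Z_p$ satisfies
\begin{equation}\label{near}
\Delta(t_0)=0,\qquad c_4(t_0)\in\Z_p^\times,\qquad s_1:=t_1-t_0\in p\Z_p.
\end{equation}
This is \eqref{adm} for odd $p$, and it is slightly weaker for $p=2$. Note that $s_1\ne0$ and that $E$ has multiplicative reduction at $p$. Either prime above $p$ may be called $\p$. All cohomology is continuous \'etale or Galois cohomology, and $\varepsilon$ is the $p$-adic cyclotomic character.

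\subsection{The class \texorpdfstring{$\kappa$}{kappa}}

Let $A/K$ be an elliptic curve with CM by $\OO$. Let $\psi_\p,\psi_{\pb}\colon G_K\to\Z_p^\times$ be the characters on its $\p$-adic and $\pb$-adic Tate modules, and set
\[
\chi:=\psi_\p\psi_{\pb}^{-1}=\varepsilon\psi_{\pb}^{-2}.
\]
This character is unchanged by twisting $A$. At a split prime $(\alpha)\nmid pd$, with $\alpha\in\OO$, it takes the value $\alpha/\overline\alpha\in K_\p$ on Frobenius. Since a twist of $A$ has good ordinary reduction above $p$, we have
\begin{equation}\label{chiloc}
\chi|_{G_{K_\p}}=\varepsilon\lambda,\qquad \chi|_{G_{K_{\pb}}}=\varepsilon^{-1}\lambda',
\end{equation}
with $\lambda$ and $\lambda'$ unramified of infinite order.

Let $\mathcal T\subset H^2(S_{\overline\Q},\Q_p(1))$ be the orthogonal complement of the divisor classes. Since $S$ has type $d$, Chebotarev's theorem shows that $\mathcal T|_{G_K}$ has semisimplification $\chi\oplus\chi^{-1}$. Complex conjugation carries a stable line with character $\chi^{\pm1}$ to one with character $\chi^{\mp1}$. Hence
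\[
\mathcal T|_{G_K}=\mathcal T_\chi\oplus\mathcal T_{\chi^{-1}}.
\]
The line $\mathcal T_{\chi^{-1}}(\chi)$ is fixed by $G_K$. Because $H^1(S_{\overline\Q},\Z_p)=0$ and $S(K)\neq\emptyset$, the Hochschild--Serre spectral sequence lifts a nonzero integral element of this line to a class
\[
\mathcal A\in H^2(S_K,\Z_p(1)(\chi)).
\]
As $\mathcal T$ is orthogonal to the class of $E$, the restriction $\mathcal A|_E$ vanishes over $\overline\Q$. Put $V:=V_pE=H^1(E_{\overline\Q},\Q_p(1))$. The same spectral sequence for $E$ now attaches to $\mathcal A|_E$ a class
\[
\kappa\in H^1(K,V(\chi)).
\]

\subsection{The class \texorpdfstring{$\kappa$}{kappa} at the primes above \texorpdfstring{$p$}{p}}

Let $F$ be the unramified quadratic extension of $\Q_p$. Over $F$ the curve $E$ is a Tate curve. Over $\Q_p$ we therefore have an exact sequence
\[
0\longrightarrow V^+\longrightarrow V\longrightarrow V^-\longrightarrow 0,
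\]
in which $V^+$ and $V^-$ become $\Q_p(1)$ and $\Q_p$ over $F$. For $v\mid p$, let $\kappa_v^-\in H^1(K_v,V^-(\chi))$ be the image of $\kappa$. We compute these classes by moving the fibre to $t_0$.

Put $s:=t-t_0$. By \eqref{near} we have $1/j=\Delta/c_4^3\in s\Z_p[[s]]$, so the family has a Tate parameter $\mathbf q(s)\in s\Z_p[[s]]$. The curve \eqref{weier} is the quadratic twist of the Tate curve with parameter $\mathbf q(s)$ by the ratio of their invariants $c_6/c_4$. This ratio is a unit of $\Z_p[[s]]$, congruent to $a_1^2$ modulo $4$ if $p=2$, and so it is a square in $\OO_F[[s]]$. Let
\[
D:=\{|s|\le|p|^{1/2}\},\qquad D':=\{|s|\le|p|\}.
\]
Tate's parametrization of the smooth loci of the fibres is then a morphism of rigid spaces over $F$,
\[
\iota\colon D\times\Gm\longrightarrow S .
\]
Let $u$ be the coordinate on $\Gm$. The holomorphic $2$-form $\omega_S:=dt\wedge dx/(2y+a_1x+a_3)$ satisfies
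\begin{equation}\label{pullback}
\iota^*\omega_S=b(s)\,ds\wedge\frac{du}{u},\qquad b(s)=\sum_{n\ge0}b_ns^n\in\OO_F[[s]]^\times.
\end{equation}
We define
\[
I(s):=\sum_{n\ge1}b_{n-1}\frac{s^n}{n}.
\]

\begin{lemma}\label{roots}
The function $I$ has no nonzero root in $2p\Z_p$. If $p=2$, then it has at most one nonzero root in $2\Z_2$.
\end{lemma}

\begin{proof}
Since $b_0$ is a unit, the term $n=1$ is strictly the largest if $0<|s|<|p|^{1/(p-1)}$. If $p=2$, then $I(2w)/2\equiv b_0w+b_1w^2\pmod 2$, and Strassmann's theorem applies.
\end{proof}

\begin{proposition}\label{kappa}
We have $\kappa^-_{\pb}=0$. If $I(s_1)\ne0$, then $\kappa^-_\p\neq0$.
\end{proposition}

We require two standard facts. We write $[Y]\in H^1(\,\cdot\,,\Z_p(1))$ for the Kummer class of an invertible function $Y$. First, the cohomology of $\Gm$ and the comparison theorem in characteristic zero (Section 3.8 of \cite{Huber}) give
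\begin{equation}\label{kunneth}
H^2(D\times\Gm,\Z_p(1)(\chi))=H^2(D,\Z_p(1)(\chi))\oplus\big(H^1(D,\Z_p(\chi))\cup[u]\big),
\end{equation}
and likewise with a point of $D$ in place of $D$. Second, for a smooth rigid space $Z/\C_p$ there are the edge maps of the Hodge--Tate spectral sequence (Section 3.3 of \cite{Scholze})
\[
\HT\colon H^i(Z,\Z_p(i))\longrightarrow H^0(Z,\Omega^i).
\]
They are functorial, Galois equivariant, and compatible with products, and $\HT([Y])=dY/Y$. If $Z$ is a smooth projective variety, then the image spans $H^0(Z,\Omega^i)$ over $\C_p$.

\begin{lemma}\label{disc}
Let $L$ be a complete subfield of $\C_p$, and suppose that $\xi\in H^1(D_L,\Z_p(1))$ restricts to zero at $s=0$. Then $\xi|_{D'}=[Y]$ for an invertible function $Y$ on $D'_L$ with $Y(0)=1$.
\end{lemma}

\begin{proof}
The ring $\OO(D_L)$ is a principal ideal domain. Hence $\xi\equiv[Y_n]\pmod{p^n}$ for a unit $Y_n$, and we may take $Y_n(0)=1$. We have $Y_{n+1}=Y_nZ_n^{p^n}$ for units $Z_n$ with $Z_n(0)=1$. Such a unit satisfies $|Z_n-1|<1$ on $D$, and so $|Z_n-1|\le|p|^{1/2}$ on $D'$. Therefore the $Y_n$ converge on $D'$ to a unit $Y$, and $Y/Y_n=(Z_nZ_{n+1}^pZ_{n+2}^{p^2}\cdots)^{p^n}$ is a $p^n$th power there.
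\end{proof}

\begin{proof}[Proof of Proposition~\ref{kappa}]
Fix $v\mid p$ and view $F$ as an extension of $K_v=\Q_p$. By \eqref{kunneth}, we may write
\[
\iota^*\mathcal A=\mathcal B+\xi\cup[u],
\]
where $\mathcal B$ comes from $D$ and $\xi\in H^1(D,\Z_p(\chi))$.

At $s=0$, the map $\iota$ is an algebraic parametrization of the smooth locus of a nodal cubic. It extends to a morphism $\A^1\to S$. Since $H^2(\A^1_F,\Z_p(1)(\chi))=H^2(F,\Z_p(1)(\chi))$, it follows that
\[
\xi(0)=0.
\]
At $s=s_1$, the map $\iota$ is the Tate uniformization of $E$. The induced map $V\to H^1(\mathbb G_{m,\C_p},\Q_p(1))=\Q_p$ is the projection to $V^-$. By functoriality of the Hochschild--Serre spectral sequence,
\begin{equation}\label{kxi}
\kappa_v^-|_F=\pm\xi(s_1)\quad\text{in }H^1(F,\Q_p(\chi)).
\end{equation}

Over $\C_p$, fix an isomorphism $\Z_p(\chi)\cong\Z_p(1)$. Then $\HT(\mathcal A)=c_v\omega_S$ for some $c_v\in\C_p$. The space $H^2(S_{\C_p},\Q_p(2))$ is the sum of the divisor classes, $\mathcal T_\chi(1)$, and $\mathcal T_{\chi^{-1}}(1)$. By \eqref{chiloc}, an open subgroup of inertia acts on these summands by $\varepsilon,\varepsilon^2,1$ if $v=\p$, and by $\varepsilon,1,\varepsilon^2$ if $v=\pb$. By Tate's theorem, $\C_p(n)$ has no nonzero invariants under such a subgroup for $n\neq0$. Thus $\HT$ kills the two summands with nontrivial action, and it must be nonzero on the remaining one. We conclude that
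\[
c_\p\neq0,\qquad c_{\pb}=0.
\]
Now $\HT(\mathcal B)=0$ since $\Omega^2_D=0$. Comparing with \eqref{pullback} gives
\begin{equation}\label{htxi}
\HT(\xi)=\pm c_v\,b(s)\,ds.
\end{equation}

Suppose that $v=\pb$. Lemma~\ref{disc} with $L=\C_p$ gives $\xi|_{D'}=[Y]$, and \eqref{htxi} gives $Y=1$. So, modulo each $p^n$, the torsor $\xi|_{D'}$ is geometrically trivial and comes from $F$. Hence $\xi(s_1)=\xi(0)=0$. Restriction to $F$ is injective with $\Q_p$-coefficients, so $\kappa^-_{\pb}=0$ by \eqref{kxi}.

Suppose that $v=\p$, and let $L$ be the completed maximal unramified extension of $\Q_p$. By \eqref{chiloc}, the isomorphism $\Z_p(\chi)\cong\Z_p(1)$ is defined over $L$. Lemma~\ref{disc} gives $\xi|_{D'}=[Y]$ over $L$, and integrating \eqref{htxi} yields
\[
\log Y(s_1)=\pm c_\p I(s_1)\neq0.
\]
Thus $Y(s_1)$ is a principal unit of $L$ of infinite order. Principal units inject into $H^1(L,\Z_p(1))=\varprojlim L^\times/L^{\times p^n}$, so $\xi(s_1)$ has infinite order. By \eqref{kxi}, $\kappa_\p^-\ne0$.
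\end{proof}

\section{The Heegner class and the proof of Theorem~\ref{main}}\label{heeg}

We keep the notation of Section~\ref{fibre} and write $a_p:=a_E(p)=\pm1$. Let $\Pi$ be the automorphic representation generated by $g_E$.

\subsection{The class \texorpdfstring{$\zeta$}{zeta}}

Let $B$ be an indefinite quaternion algebra over $\Q$ containing $K$, where $B=M_2(\Q)$ is allowed. Let $R\subset B_p\cong M_2(\Q_p)$ be an Eichler order of level $p$ containing $\OO_p$, and let $U=U^pR^\times\subset\widehat B^\times$ be a compact open subgroup containing $\widehat\OO^\times$. Let $X/\Q$ be the (compactified) Shimura curve
\[
B^\times\backslash(\C\setminus\R)\times\widehat B^\times/U.
\]
Let $z\in\C\setminus\R$ be a fixed point of $K^\times$, and put $x_0:=[z,1]$. Since $\widehat K^\times=K^\times\widehat\OO^\times$, Shimura's reciprocity law gives $x_0\in X(K)$. For a morphism $\varphi\colon X\to E$ over $\Q$, we write $g_\varphi(\tau)d\tau$ for the pullback of an invariant differential of $E$ to $(\C\setminus\R)\times\{1\}$.

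By the Eichler--Shimura relation and Faltings' isogeny theorem (see Section 3.2 of \cite{YZZ}), the differentials pulled back from $E$ span the part of $H^0(X_\C,\Omega^1)$ belonging to the Jacquet--Langlands transfer $\Pi^B$ of $\Pi$. The Hecke operator $U_p$ acts on this part by $a_p$.

\begin{proposition}\label{zeta}
Suppose that $g_\varphi(z)\neq0$ for some $\varphi$. Then, for a suitable choice of $\p$, there is a class $\zeta\in H^1(K,V(\chi^{-1}))$ for which the following are true:
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
\item For both $v\mid p$, the localization $\zeta_v$ is the image of a class $\zeta_v^+\in H^1(K_v,V^+(\chi^{-1}))$.
\item We have $\zeta_\p^+\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $g_\varphi(z)\ne0$, the point $x_0$ is not elliptic. Thus $K^\times\cap U=\{\pm1\}$, and $\varphi$ is unramified at $x_0$.

The map $U_p\varphi-a_p\varphi$ is locally constant. On locally constant maps $U_p$ is $p$ times a permutation of components, so $U_p-a_p$ is invertible on them up to an integer. After multiplying $\varphi$ by a positive integer and subtracting a locally constant map, we may therefore assume that
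\begin{equation}\label{Up}
\sum_{x'\in U_px}\varphi(x')=a_p\varphi(x)\qquad(x\in X).
\end{equation}

\smallskip
\noindent
{\it The residue disc of $x_0$.}
The curve $X$ classifies elliptic curves, or abelian surfaces with quaternionic multiplication, with level structure (see \cite{Buzzard} for the integral models in the second case). Each object has an associated $p$-divisible group $\mathcal G$ of height $2$, and the level structure at $p$ is a subgroup $C\subset\mathcal G$ of order $p$. The diamond operators are trivial, since $\widehat\Z^\times\subset U$.

At $x_0$ the ring $\OO_p=\Z_p\times\Z_p$ acts on $\mathcal G$ and preserves $C$. Hence $C$ is the kernel of one of the two primes above $p$, which we take to be $\p$. At the place $\p$ the object $x_0$ has ordinary reduction, and $C$ is its canonical subgroup. As $\mathcal G$ splits, $x_0$ is the canonical lift of its reduction. In particular, the only automorphisms of the reduction are $\pm1$.

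The lifts of this reduction, with their canonical subgroups, form an open unit disc in $X$ over $K_\p=\Q_p$. We choose a parameter $T$ for it over $\Z_p$ with $T(x_0)=0$. The quotient by the canonical subgroup lifts Frobenius, and the reduction of $x_0$ is $\F_p$-rational. So this quotient maps the disc to itself by a series $\phi\in\Z_p[[T]]$ with $\phi\equiv T^p\pmod p$. In the Serre--Tate coordinate \cite{Katz}, $x_0$ is the origin of $\widehat{\mathbb G}_m$ and $\phi$ is the $p$th power map followed by an automorphism. Thus $\phi(0)=0$ and $\phi'(0)$ is a uniformizer. In other words, $\phi$ is a Lubin--Tate series.

Choose points $x_n$ in the disc with $\phi(x_{n+1})=x_n$ and $x_1\neq x_0$. By Lubin--Tate theory, $\Q_p(x_n)$ is totally ramified of degree $p^{n-1}(p-1)$ for $n\ge1$. Let $K_n$ be the ring class field of $\Z+p^n\OO$, which has the same degree over $K$. If $\Lambda$ is the Tate module of $\mathcal G$ at $x_0$, then the Tate modules of $\mathcal G$ and $\mathcal G/C$ at $x_n$ lie between $p^n\Lambda$ and $\Lambda$. They are therefore stable under $\Z_p+p^n\OO_p$, and Shimura's reciprocity law gives $x_n\in X(K_n)$.

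It follows that $K_n/K$ is totally ramified at $\p$, with completion $\Q_p(x_n)$. Since $K_n/\Q$ is Galois, it is also totally ramified at $\pb$. The conjugates of $x_{n+1}$ over $K_n$ are the $p$ points of $\phi^{-1}(x_n)=U_px_n$. By \eqref{Up}, the points
\[
y_n:=a_p^n\varphi(x_n)\in E(K_n)\qquad(n\geq1)
\]
are compatible under the trace.

\smallskip
\noindent
{\it Definition of $\zeta$ and proof of {\rm(1)}.}
The values of $\chi$ on Frobenius elements show that $\chi\equiv1\pmod{p^n}$ on $G_{K_n}$. So $\chi$ factors through $\Gamma:=\Gal(\bigcup_nK_n/K)\cong\Z_p^\times$. For a Galois lattice $M$, there is then a twisting map
\[
\Tw\colon\varprojlim_n H^1(K_n,M)\longrightarrow H^1(K,M(\chi^{-1})),
\]
given modulo $p^n$ by corestriction from $K_n$. We let $\zeta$ be the image of the Kummer classes of the $y_n$.

For $v\mid p$, the fields $F_n:=FK_n$ form a tower over $F$ with group $\Gamma$, and $\Tw$ commutes with restriction to this tower. By Tate uniformization, $y_n$ comes from an element of $F_n^\times$, so its Kummer class comes from $H^1(F_n,\Z_p(1))$. Hence $\zeta$ maps to zero in $H^1(F,V^-(\chi^{-1}))$, and so also in $H^1(K_v,V^-(\chi^{-1}))$. This proves (1). The lift $\zeta_v^+$ is unique, even over $F$, because $H^0(F,V^-(\chi^{-1}))=0$.

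\smallskip
\noindent
{\it Proof of {\rm(2)}.}
Take $v=\p$. An open disc is simply connected, so over $F$ the restriction of $\varphi$ lifts through the Tate uniformization to an invertible analytic function $G(T)$. Every such function lies in $G(0)(1+T\OO_F[[T]])$. After multiplying $\varphi$ by a positive integer, we may choose the lift with $G(0)\in1+p\OO_F$. Since $\varphi$ is unramified at $x_0$, we have
\begin{equation}\label{Gprime}
G'(0)\ne0.
\end{equation}
Let $\sigma$ be the Frobenius of $F$, acting on coefficients. As $\varphi$ is defined over $\Q_p$, we have $G^\sigma=G^{a_p}$. Thus the principal units
\[
e_n:=G^{\sigma^{-n}}(x_n)\in F_n^\times
\]
lift the $y_n$. They are compatible under the norm, since principal units inject into $E(F_n)$. We have $\zeta_\p^+|_F=\Tw(e)$ for $e:=(e_n)_n$.

Let $\mathcal U$ be the $\Z_p[[\Gamma]]$-module of norm compatible principal units in the $F_n$. By Coleman's theorem (Theorem A of \cite{Coleman}), each $w\in\mathcal U$ has a unique $G_w\in\OO_F[[T]]^\times$ with $G_w^{\sigma^{-n}}(x_n)=w_n$ for all $n\geq 1$. The Coates--Wiles map $\delta(w):=G_w'(0)/G_w(0)$ is $\Z_p$-linear, and $\Gamma$ acts on it through the Lubin--Tate character. That character is $\chi$. Indeed, both restrict to $\varepsilon$ on inertia, and inertia surjects onto $\Gamma$. So
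\[
\delta(\gamma w)=\chi(\gamma)\delta(w)\qquad(\gamma\in\Gamma),
\]
and $\delta$ factors through the coinvariants $\mathcal U(\chi^{-1})_\Gamma$. Since $G_e=G$, \eqref{Gprime} shows that $e$ has infinite order in these coinvariants.

Finally, put $\mathcal H:=\varprojlim H^1(F_n,\Z_p(1))$. Both maps in
\[
\mathcal U(\chi^{-1})_\Gamma\longrightarrow\mathcal H(\chi^{-1})_\Gamma\xrightarrow{\ \Tw\ }H^1(F,\Z_p(1)(\chi^{-1}))
\]
are injective after tensoring with $\Q_p$. For the first, this holds because $\mathcal H/\mathcal U\cong\Z_p$ has trivial $\Gamma$-action and $\chi\neq1$. For the second, it is the usual descent sequence in Iwasawa cohomology. Hence $\zeta_\p^+\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We first prove the vanishing on all of the curves $X$.

\begin{theorem}\label{shimura}
Suppose that \eqref{near} holds and that $I(s_1)\ne0$. Then $g_\varphi(z)=0$ for every $X$, $z$, and $\varphi$ as above. Moreover, $L(E\otimes f_d,2)=0$.
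\end{theorem}

\begin{proof}
Suppose that $g_\varphi(z)\neq0$. Take $\p$ and $\zeta$ from Proposition~\ref{zeta}, and form $\kappa$ for this $\p$. The Weil pairing puts $V(\chi^{-1})$ and $V(\chi)$ in duality with values in $\Q_p(1)$. The reciprocity law for the Brauer group of $K$, applied modulo each $p^n$, gives
\begin{equation}\label{recip}
\sum_v\langle\zeta_v,\kappa_v\rangle_v=0.
\end{equation}

Let $v\nmid p$ be a finite place. Over a finite extension of $K_v$, the character $\chi$ is unramified and its value on Frobenius is an algebraic number of absolute value $1$. The eigenvalues of Frobenius on the inertia invariants of $V$ have absolute value greater than $1$. Hence $H^0(K_v,V(\chi^{\pm1}))=0$. Local duality and the Euler characteristic formula give $H^1(K_v,V(\chi))=0$, so $v$ does not contribute to \eqref{recip}. Neither does the complex place.

For $v\mid p$, Proposition~\ref{zeta} (1) gives $\langle\zeta_v,\kappa_v\rangle_v=\langle\zeta_v^+,\kappa_v^-\rangle_v$. Since $\kappa^-_{\pb}=0$, equation \eqref{recip} reduces to
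\[
\langle\zeta_\p^+,\kappa_\p^-\rangle_\p=0.
\]
By \eqref{chiloc}, the character of $G_{K_\p}$ on $V^-(\chi)$ is neither $1$ nor $\varepsilon$. Thus $H^1(K_\p,V^-(\chi))$ is one-dimensional, and the last pairing is a perfect pairing between two lines. But $\zeta_\p^+\ne0$ by Proposition~\ref{zeta} and $\kappa_\p^-\ne0$ by Proposition~\ref{kappa}. This contradiction proves the first claim.

We turn to the $L$-value. We have $\A_K^\times=K^\times\C^\times\widehat\OO^\times$. Let $\Omega$ be the character of $\A_K^\times$ which is trivial on $K^\times\widehat\OO^\times$ and sends $w\in\C^\times$ to $w/\overline w$. It is trivial on $\A_\Q^\times$, and $L(E\otimes f_d,2)=L(\Pi\times\Omega,\frac12)$.

Suppose that this value is nonzero. By the theorems of Waldspurger, Tunnell, and Saito \cite{Waldspurger,Tunnell,Saito}, there is a quaternion algebra $B\supset K$ such that the period
\[
\mathcal P(\Phi):=\int_{K^\times\A_\Q^\times\backslash\A_K^\times}\Phi(w)\Omega(w)\,dw
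\]
is nonzero on $\Pi^B$. This functional is a product of local ones. The algebra $B$ is indefinite, since otherwise $\Pi^B_\infty$ would be trivial, while $\Omega_\infty$ is not.

We choose $\Phi=\otimes_v\Phi_v$ with $\mathcal P(\Phi)\neq0$ as follows. At infinity we take the vector on which $\C^\times$ acts by $\Omega_\infty^{-1}$. It has weight $\pm2$, so it is holomorphic for one of the two choices of $z$. At $p$ we take the new vector for $R$. This is a test vector because $p$ splits and $\Omega$ is unramified at $p$ (see \cite{GP}). At the other primes we take any test vector and average it over $\OO_\ell^\times$. Then $\Phi$ is a holomorphic differential on one of our curves $X$, and it is a linear combination of pullbacks from $E$. The integrand of $\mathcal P(\Phi)$ is constant, with value $\Phi(1)$. But $\Phi(1)$ is a linear combination of the numbers $g_\varphi(z)$, which vanish. This is again a contradiction.
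\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $p$ is admissible, then $I(s_1)\ne0$ by Lemma~\ref{roots}. So Theorem~\ref{shimura} applies and gives (2). If $z$ satisfies \eqref{heegner}, then
\begin{equation}\label{embed}
\sqrt d\longmapsto\begin{pmatrix}b&2c\\-2Na&-b\end{pmatrix}
\end{equation}
embeds $\OO$ in the standard Eichler order of level $N$, and $K^\times$ fixes $z$. As $p$ divides $N$ exactly once, we may take $X=X_0(N)$. Taking $\varphi$ to be the modular parametrization gives (1).
\end{proof}

\section{Proofs of Theorems~\ref{torsion} and \ref{infinite} and Corollary~\ref{finite}}\label{apps}

We repeatedly use that if Heegner points of level $N$ and discriminant $d$ exist, then every prime $p\mid N$ with $p\nmid d$ splits in $K$. Fibres near $t=\infty$ are treated in the coordinate $1/t$.

\begin{proof}[Proof of Theorem~\ref{torsion}]
(1) Let $P\in E(\Q)$ have order $8$, and put $4P$ at $(0,0)$ on a model $y^2=x^3+a_2x^2+a_4x$. Then $x(2P)$ is a square, and we scale it to $1$. With $2P=(1,\beta)$, the equation becomes $y^2=x^3+(\beta^2-2)x^2+x$. The duplication formula gives $x(P)+1/x(P)=2\pm2\beta$, and we may take the plus sign by changing the sign of $\beta$. Hence $\beta(\beta+2)$ is a square. Writing $\beta=2/(r^2-1)$, we find that $E$ is a fibre of the universal curve over $X_1(8)$,
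\begin{equation}\label{eight}
y^2=x^3+2(1+2r^2-r^4)x^2+(r^2-1)^4x,\qquad\Delta=2^8r^2(r^2-1)^8(2-r^2).
\end{equation}
This is a K3 surface. It has fibres of types $I_8,I_8,I_4,I_2,I_1,I_1$ over $r=1,-1,\infty,0,\sqrt2,-\sqrt2$, and the first three are split. By the Shioda--Tate formula, its N\'eron--Severi group has rank $20$. Its discriminant is $-8\cdot8\cdot4\cdot2/m^2$, where $m$, the number of sections, is a multiple of $8$. The only possibility is $m=8$. So the group is generated by divisors over $\Q$ and has discriminant $-8$, and the surface has type $-8$.

The prime $3$ splits in $\Q(\sqrt{-2})$. Every $r\in\mathbb P^1(\Q)$ is congruent modulo $3$ to one of $0,1,-1,\infty$. At these points $a_2$ equals $2,4,4,-2$, so $c_4=16(a_2^2-3a_4)$ is a $3$-adic unit. Thus $3$ is admissible for every smooth rational fibre, and Theorem~\ref{main} gives the claim.

\smallskip
\noindent
(2) Here $E$ is a fibre of the universal curve over $X_1(7)$,
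\begin{equation}\label{seven}
y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2,\qquad\Delta=t^7(t-1)^7h(t),
\end{equation}
where $h(t):=t^3-8t^2+5t+1$ has discriminant $7^4$. This K3 surface has Picard rank $20$ over $\Q$ and discriminant $-7$ (Sections 4 and 10 of \cite{Schuett}), so it has type $-7$. We have $c_4=1$ at $t=0,1,\infty$. If $p\ne7$, then a root of $h$ modulo $p$ lifts to a root $t_0\in\Z_p$. The reduced cubic there has the smooth point $(0,0)$ of order $7$. So it is nodal, and $c_4(t_0)$ is a unit.

Write $t_1=m/n$ in lowest terms. By the above, a prime $p\nmid 14$ which divides $mn(m-n)\cdot n^3h(m/n)$ satisfies \eqref{adm}. We claim that such a prime exists. If $mn(m-n)$ has no prime factors besides $2$ and $7$, then $|m|,|n|,|m-n|$ is a permutation of $1,1,2$ or of $1,7,8$. This follows by considering $2^i-7^j=\pm1$ modulo $3$ and $16$. In these cases $|n^3h(m/n)|$ is $13$, $41$, or $769$, which proves the claim. If Heegner points exist, then this prime splits in $K$ and is admissible. Theorem~\ref{main} (1) now gives the zeros.

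For the $L$-value we use $p=2$, which splits in $\Q(\sqrt{-7})$. The diamond automorphism $t\mapsto1-1/t$ preserves the isomorphism class of a fibre and permutes $0,\infty,1$ cyclically. We may thus assume that $t_1\in2\Z_2$, so that \eqref{near} holds with $t_0=0$. By Lemma~\ref{roots}, we have $I(t_1)\neq0$ for all but at most one $t_1$, and Theorem~\ref{shimura} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
Choose \eqref{weier} with $a_i\in\Z[t]$ and a smooth fibre at infinity. Let $h\in\Z[t]$ be squarefree, with roots at the multiplicative fibres. Then $\deg(h)\ge3$, and $h$ is coprime to $c_4$. Let $\Sigma$ be the set of primes dividing $2d$, the leading coefficient of $h$, its discriminant, or its resultant with $c_4$. By the Thue--Mahler theorem, for all but finitely many $t_1\in\Q$ there is a prime $p\notin\Sigma$ with $t_1\in\Z_p$ and $h(t_1)\equiv0\pmod p$. Hensel's lemma gives a $t_0$ satisfying \eqref{adm}. Then $p\mid N$, and so $p$ is admissible whenever Heegner points exist.
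\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
We use the K3 surface
\begin{equation}\label{family}
E_t\colon\ y^2=x^3+2t(1+2t-t^2)x^2+t^2(t-1)^4x,\qquad\Delta=2^8t^7(t-1)^8(2-t).
\end{equation}
Its base change by $t=r^2$ is birational over $\Q$ to \eqref{eight}. A dominant rational map between K3 surfaces induces an isomorphism on transcendental cohomology with rational coefficients, so \eqref{family} also has type $-8$.

The fibre $E_{1/9}$ is the curve of Example~\ref{ex102}, which has split multiplicative reduction at $2$. Fix $k\ge6$ so that the same holds for $E_t$ whenever $t\equiv1/9\pmod{2^k}$. For integers $0<i<j$, put $m:=1+2^ki$ and $n:=9(1+2^kj)$, and consider
\[
m,\qquad\frac n9,\qquad\frac{n-m}{8}=1+2^{k-3}(9j-i),\qquad 2n-m=17+2^k(18j-i).
\]
These four affine forms in $i$ and $j$ are positive and congruent to $1$ modulo $8$. Their linear parts are pairwise independent, so the system has complexity at most $2$. Their product has no fixed prime divisor, since it equals $17$ at the origin and four lines do not cover $\F_{17}^2$. By the theorem of Green and Tao on linear equations in primes \cite{GT}, all four are prime for infinitely many pairs $(i,j)$.

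For such a pair let $E:=E_{m/n}$. The family is not isotrivial, so we obtain infinitely many $j$-invariants. The prime $(n-m)/8$ is admissible for $E$, with $t_0=1$. Moreover, $2$ divides $N$ exactly once and $a_E(2)=1$. Every odd prime factor of $N$ divides $mn(n-m)(2n-m)$, so it is $3$ or is congruent to $1$ modulo $8$. All of these primes split in $K=\Q(\sqrt{-2})$.

\smallskip
\noindent
(1) It follows that $-8$ is a square modulo $4N$. Let $z$ be a Heegner point of discriminant $-8$. Put $w:=(\tau-z)/(\tau-\overline z)$ and write $g_E(\tau)d\tau=\Psi(w)dw$. Theorem~\ref{main} gives $\Psi(0)=0$. Under \eqref{embed}, the element $\sqrt{-2}$ becomes an Atkin--Lehner matrix $W_2$. It acts by $w\mapsto-w$, and $g_E|W_2=-a_E(2)g_E=-g_E$. Hence $\Psi$ is even, and so it vanishes to order at least $2$.

\smallskip
\noindent
(2) Suppose that $\gamma\in\GL_2^+(\Q)$ fixes $z$ and multiplies $\Psi(w)dw$ by a constant. Then $\gamma\in K^\times$, and it multiplies $w$ by $\gamma'(z)\in K$. The function $\Psi$ is not a monomial, because it vanishes on the whole $\Gamma_0(N)$-orbit of $z$. So $\gamma'(z)$ is a root of unity, and hence it is $\pm1$. Thus $\gamma$ is a rational multiple of $1$ or of $W_2$. In both cases the constant equals $\gamma'(z)$.

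\smallskip
\noindent
(3) By the theorem of Tunnell and Saito \cite{Tunnell,Saito}, the root number is $+1$ if every local component $\Pi_v$ of $\Pi$ has a nonzero functional on which $K_v^\times$ acts through $\Omega_v^{-1}$. Such a functional always exists if $v$ splits in $K$ or if $\Pi_v$ is unramified. At infinity it is given by a vector of weight $\pm2$. At $2$, the new vector is fixed by $\OO_2^\times$, and $\sqrt{-2}$ acts on it by $-1=\Omega_2(\sqrt{-2})^{-1}$. So the root number is $+1$. The central value vanishes by Theorem~\ref{main} (2), and hence the order of vanishing is at least $2$.
\end{proof}

\end{document}
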